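\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}

\title{Unramified cohomology and integral Hodge classes\\ on unirational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colliot-Th\'el\`ene and Voisin identified $H^3_{nr}(X,\Q/\Z)$ with the defect $Z^4(X)$ of the integral Hodge conjecture in degree $4$, when $CH_0(X)$ is supported on a surface. We prove a form of this isomorphism which holds for every smooth projective complex variety $X$: the whole group $H^3_{nr}(X,\Q/\Z)$, divisible part included, is the direct limit of the groups $Z^4(Y)$ over the morphisms from $X$ to rationally connected varieties $Y$. Moreover, each of its finite subgroups is exactly the group $Z^4(Y)$ of a smooth projective unirational variety containing $X$. In all degrees, we show that every torsion element of the defect group is the restriction of such an element on a rationally connected variety.
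\end{abstract}

\section{Introduction}

Let $X$ be a smooth connected projective variety over $\C$. We fix a square root of $-1$ and omit Tate twists. Let $Z^{2i}(X)$ be the quotient of the group of integral Hodge classes in $H^{2i}(X(\C),\Z)$ by the subgroup $H^{2i}_{alg}(X)$ of classes of algebraic cycles. Its torsion subgroup is finite, and is also the torsion subgroup of $H^{2i}(X(\C),\Z)/H^{2i}_{alg}(X)$.

For an abelian group $A$, let $\cH^q(A)$ be the Zariski sheaf attached to $U\mapsto H^q(U(\C),A)$. Its global sections form the unramified cohomology group $H^q_{nr}(X,A)$. Extending work of Barbieri-Viale \cite{BV} on threefolds, Colliot-Th\'el\`ene and Voisin \cite[Thm.~3.7]{CTV} established an exact sequence
\begin{equation}\label{ctv}
0\to H^3_{nr}(X,\Z)\otimes\Q/\Z\to H^3_{nr}(X,\Q/\Z)\xrightarrow{\ \delta_X\ }Z^4(X)_{\tors}\to0 .
\end{equation}
Let $\mathcal S$ be the class of smooth connected projective varieties whose group $CH_0$ is supported on a surface. It contains the rationally connected varieties. Their main theorem \cite[Thm.~1.1]{CTV} says that
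\begin{equation}\label{ctviso}
\delta_Y:H^3_{nr}(Y,\Q/\Z)\xrightarrow{\ \sim\ }Z^4(Y)\qquad\text{for }Y\in\mathcal S,
\end{equation}
and that these groups are finite.

Kahn \cite{Kahn} extended (\ref{ctv}) to other ground fields, and Schreieder \cite{Sch23} to all codimensions and to singular schemes. In these statements, as in (\ref{ctv}), the cycle class map accounts only for a quotient of the unramified group by a divisible subgroup. This subgroup cannot be neglected outside $\mathcal S$. Gabber \cite{Gabber} showed that it is nonzero for a very general product of three elliptic curves. The examples of Schoen \cite{Schoen} show that its $n$-torsion may be infinite.

We show that the divisible subgroup, too, consists of failures of the integral Hodge conjecture in degree $4$. They take place on varieties which contain $X$. Put
$$\widetilde Z^4(X)=\varinjlim_{g:X\to Y,\ Y\in\mathcal S}Z^4(Y).$$
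This group is generated by pairs $(g,b)$, additive in $b\in Z^4(Y)$, subject to the relations $(h\circ g,b)=(g,h^*b)$. It is equal to $Z^4(X)$ when $X\in\mathcal S$. The following theorem therefore extends (\ref{ctviso}) to all varieties.

\begin{theo}\label{limit}
For every smooth connected projective complex variety $X$, the rule $(g,b)\mapsto g^*\delta_Y^{-1}(b)$ defines an isomorphism
$$\widetilde Z^4(X)\xrightarrow{\ \sim\ }H^3_{nr}(X,\Q/\Z).$$
It transforms $\delta_X$ into the map $(g,b)\mapsto g^*b$. The same holds if the limit is taken over rationally connected varieties $Y$ only.
\end{theo}

The groups $Z^4(Y)$ being finite, a single $Y$ can at best account for a finite subgroup. Every finite subgroup is obtained in this way, exactly, and with $Y$ unirational.

\begin{theo}\label{exact}
Let $X$ be a smooth connected projective complex variety, and let $\Gamma\subset H^3_{nr}(X,\Q/\Z)$ be a finite subgroup. There is a closed embedding of $X$ into a smooth projective unirational variety $Y$, with $\Br(Y)=0$, such that restriction to $X$ gives an isomorphism
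$$Z^4(Y)\simeq H^3_{nr}(Y,\Q/\Z)\xrightarrow{\ \sim\ }\Gamma .$$
The variety $Y$ is birational to the quotient of a rational variety by a finite abelian group.
\end{theo}

A unirational variety with $Z^4\neq0$ was first obtained in \cite[Thm.~1.3]{CTV}, from the examples of Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. Other examples are due to Peyre \cite{Peyre} and, in dimension $4$, to Schreieder \cite{Sch19}. Theorem~\ref{exact} shows that unirationality puts no constraint on this group besides finiteness.

\begin{coro}\label{coro}
(i) Every smooth connected projective variety $X$ embeds into a smooth projective unirational variety $Y$ such that restriction is an isomorphism $Z^4(Y)\xrightarrow{\sim}Z^4(X)_{\tors}$.

(ii) Every finite abelian group is isomorphic to $Z^4(Y)$ for some smooth projective unirational variety $Y$ with trivial Brauer group.
\end{coro}

This contrasts with the case of one-cycles, where the integral Hodge conjecture for rationally connected varieties is proved in the recent preprints \cite{HW} and \cite{TX}. We do not use these works.

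A part of our results holds in all degrees.

\begin{theo}\label{higher}
Let $X$ be a smooth connected projective complex variety, and let $q\geq2$.

(i) Every class in $H^q_{nr}(X,\Q/\Z)$ is the restriction of an unramified class on a smooth projective unirational variety containing $X$.

(ii) For all $p\ge 0$ and $n\geq1$, pull-back gives an isomorphism
$$\varinjlim_{X\to Y}H^p(Y,\cH^q(\Z/n))\xrightarrow{\ \sim\ }H^p(X,\cH^q(\Z/n)),$$
where $Y$ runs through the smooth projective rationally connected varieties.

(iii) There is a smooth projective rationally connected variety $Y\supset X$ such that $Z^{2i}(Y)_{\tors}\to Z^{2i}(X)_{\tors}$ is surjective for every $i$.
\end{theo}

The bound $q\geq2$ is optimal, since rationally connected varieties are simply connected.

The closest earlier result known to us is due to Bogomolov and Tschinkel \cite{BT}. Over $\overline{\mathbb F}_p$, they show that unramified classes come, by rational maps, from quotients of products of projective spaces by finite abelian groups. Their proof uses the structure of Galois groups of function fields over that particular field. Theorem~\ref{higher}(i) is a complex analogue, proved by another method. The idea of making a class unramified by splitting auxiliary symbols comes from \cite{CTO}. That of keeping the class nonzero by means of a section over a special locus was used by Schreieder \cite{Sch19}.

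Section~2 contains reminders and an embedding lemma. In Section~3 we write a class on $X$ as a sum of symbols. This places an open subset of $X$ in the product $U$ of a torus and an affine space, to which the class extends. We show that the extension is unramified at the valuations which are close to $X$. At all other valuations, we kill it by finitely many norm equations which have the solution $1$ along $X$. In Section~4 we compute the third unramified cohomology group of the resulting variety. By adding some three-dimensional tori to $X$, we exclude all unwanted classes; this proves Theorem~\ref{exact}. Section~5 treats the other degrees and the passage to the limit.

\medskip
\noindent{\bf Notation.} For a field $F\supset\C$, we put $H^q(F)=H^q(F,\Q/\Z)$, so that $H^2(F)=\Br(F)$. Likewise, $\cH^q$ and $H^q_{nr}$ have coefficients $\Q/\Z$ unless others are shown. Valuations are trivial on $\C$. The $n$-torsion subgroup of $A$ is $A[n]$.

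\section{Reminders}

\subsection{Symbols and residues}

By the norm residue theorem \cite{Voe}, for a field $F\supset \C$ we have
$$K^M_q(F)/n\simeq H^q(F,\Z/n)=H^q(F)[n].$$
Symbols are written $(f_1,\dots,f_q)_n$. They are alternating, since $-1$ is an $n$-th power. If $R$ is a semilocal ring of a smooth variety, $H^q_{\text{\'et}}(R,\Z/n)$ is generated by symbols of units \cite[Thm.~7.8]{Kerz}.

If $u\in F^*$ is a norm from $F[\theta]/(\theta^n-x)$, then $(u,x)_n=0$. If $u$ is a reduced norm from the symbol algebra of degree $n$ attached to $x,y$, then $(u,x,y)_n=0$. Both facts follow from the projection formula; see \cite{GS}.

We refer to \cite{BO,CT,CTHK} for the following. Let $V$ be a smooth integral variety over a field containing $\C$. The Gersten complex is a flasque resolution of $\cH^q$, and it remains exact on semilocal rings. In particular, $H^0(V,\cH^q)$ is the group of classes of the function field which have no residue along the divisors of $V$. This group is contravariant in $V$. For $V$ over $\C$, it contains the group $H^q_{nr}(\C(V))$ of classes with no residue at any discrete valuation. The latter is $H^q_{nr}(Y)$, for any smooth projective model $Y$. It vanishes for $q>0$ when $V$ is rational.

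\begin{lemm}\label{spec}
Let $V$ be a smooth connected quasi-projective complex variety, and let $\xi\in H^q_{nr}(\C(V))$. For every discretely valued field $\Omega\supset\C$ and every $s\in V(\Omega)$, the class $s^*\xi\in H^q(\Omega)$ has no residue.
\end{lemm}

\begin{proof}
The class extends to a smooth compactification of $V$, and $s$ extends to a point of this compactification with values in the valuation ring.
\end{proof}

Let $U=\Gm^M\times\A^r$, with coordinates $x_1,\dots,x_M$ on the torus. The residue sequence for the affine line gives, by induction,
\begin{equation}\label{monomial}
H^0(U,\cH^q)=\Lambda^q(\Z^M)\otimes\Q/\Z .
\end{equation}
The elements of this group are the sums of symbols $(x_{i_1},\dots,x_{i_q})_n$. We call them \emph{monomial classes}.

\subsection{The defect of the integral Hodge conjecture}

Let $X$ be smooth and projective, and let $\pi:X(\C)\to X_{Zar}$ be the natural map. Put $\cC^{>i}(A)=\tau_{>i}R\pi_*A$. By Bloch--Ogus theory, $H^p(X,\cH^q(\Z))=0$ for $p>q$, and $H^i(X,\cH^i(\Z))$ is the group of cycles of codimension $i$ modulo algebraic equivalence. Hence
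$$H^{2i}(X,\cC^{>i}(\Z))=H^{2i}(X(\C),\Z)/H^{2i}_{alg}(X).$$
The sheaves $\cH^q(\Z)$ are torsion-free \cite[Thm.~3.1]{CTV}, so $\cC^{>i}(\Z/n)$ is the cone of multiplication by $n$ on $\cC^{>i}(\Z)$. The Bockstein map is thus a surjection
\begin{equation}\label{bock}
H^{2i-1}(X,\cC^{>i}(\Z/n))\twoheadrightarrow Z^{2i}(X)[n],
\end{equation}
compatible with all pull-backs; compare \cite{Sch23}. For $i=2$ its source is $H^3_{nr}(X,\Z/n)$, and it is the map $\delta_X$. In particular, $\delta_X$ is functorial.

\subsection{Embedding a variety in a birational model}

The next lemma is a variant of N\'eron's smoothening process.

\begin{lemm}\label{model}
Let $X$ be smooth, connected and projective, with generic point $\eta$ and function field $K$. Let $(R,\fm)$ be the local ring of a point of a smooth complex variety, with residue field $K$. There are a smooth connected projective variety $Y$ and a closed embedding $X\subset Y$ such that $\cO_{Y,\eta}=R$, compatibly with the maps to $K$.

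Suppose moreover that $\psi:\Spec R\to P$ is a morphism to a projective variety, whose restriction to $\Spec K$ extends to $X$. Then one can choose $Y$ so that $\psi$ extends to $Y$.
\end{lemm}

\begin{proof}
Fix $X\subset\PP^N$, and lift $\Spec K\to\PP^N$ to $\phi:\Spec R\to\PP^N$. The map $\cO_{\PP^N,\eta}\to K$ is onto. So there are $h_1,\dots,h_s\in\fm$ such that $R$ is a localization of the algebra generated by the $h_j$ and the image of $\cO_{\PP^N,\eta}$. Let $Y_0$ be the closure of the image of
$$(\phi,h,\psi):\Spec R\to\PP^N\times(\PP^1)^s\times P.$$
The closure of the image of the closed point is a copy of $X$, and $\cO_{Y_0,\eta}=R$.

Let $e=\dim R$, let $\mathcal I$ be the ideal of $X$ in $Y_0$, and let $L$ be a sufficiently ample line bundle. Choose sections $g_1,\dots,g_e$ of $\mathcal I\otimes L$ which generate it at $\eta$. For $k$ large there is a section $t$ of $L^k$, nonzero at $\eta$, such that locally $t\mathcal I\subset(g_1,\dots,g_e)$. Let $Y_1$ be the closure of the graph of $(g_1/t,\dots,g_e/t)$ in the vector bundle $(L^{1-k})^{\oplus e}$.

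Over a small affine open set $\Spec A$ meeting $X$, the ring of $Y_1$ is $A_1=A[g_1/t,\dots,g_e/t]\subset R$. The ideal $J$ of $A_1$ generated by the $g_j/t$ contains $\mathcal I$, and is contained in $\fm$. Hence $A_1/J=A/\mathcal I$. Thus $X$ is a smooth subvariety of $Y_1$ of codimension $e$, locally defined by $e$ equations. It follows that $Y_1$ is smooth along $X$. We take for $Y$ a resolution of a compactification of $Y_1$ which is projective over $Y_0$, without modifying the smooth locus.
\end{proof}

\section{Extension of unramified classes}

In this section $q\geq2$, $U=\Gm^M\times\A^r$, $A=\cO(U)$ and $F=\C(U)$. We fix a smooth closed subset $Z\subsetneq U$, possibly disconnected, with ideal $I\subset A$. A monomial class is said to be \emph{unramified on $Z$} if its restriction to each component $Z_\nu$ of $Z$ lies in $H^q_{nr}(\C(Z_\nu))$.

\subsection{Valuations close to a subvariety}

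\begin{prop}\label{tube}
Let $a$ be a monomial class which is unramified on $Z$. There is a finite subset $\Sigma\subset I$ with the following property. If $v$ is a discrete valuation of a field $\Omega\supset F$, and $v(g)\geq0$ for all $g\in\Sigma$, then $a$ has no residue at $v$.
\end{prop}

\begin{proof}
Let $\mathfrak R$ be the set of valuation rings of $F$ containing $\C$, of any rank. It is closed in $\{0,1\}^F$, hence compact. For $f\in F$, the conditions $f\in O$ and $f\in\fm_O$ define open and closed subsets of $\mathfrak R$.

Call $O\in\mathfrak R$ \emph{good} if $a$ has no residue at any $(\Omega,v)$ with $\cO_v\cap F=O$. It is enough to show that every $O\in \mathfrak R$ containing $I$ has a neighbourhood consisting of good rings. Indeed, the complement of the union of these neighbourhoods is then compact, and is covered by the open sets $\{O:g\notin O\}$, $g\in I$. A finite subcover gives $\Sigma$.

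The rings containing $A$ form an open set, and they are good because the $x_i$ are units in them. So let $I\subset O$ and $A\not\subset O$.

\emph{Construction of a neighbourhood.} The $O$-module $O_1=AO$ is a valuation ring strictly containing $O$. Its ideal $IO_1=IO$ is contained in $O$, hence is proper. The centre $z$ of $O_1$ on $U$ therefore lies on a component $Z_\nu$ of $Z$. Let $\overline Z$ be a smooth projective compactification of $Z_\nu$ whose boundary has simple normal crossings. The ring $O$ is the inverse image in $O_1$ of a valuation ring of the residue field of $O_1$. The latter induces a valuation ring of $\kappa(z)$, which has a centre $p\in\overline Z$.

Let $\Spec C$ be an affine neighbourhood of $p$ on which the boundary components have equations $t_1,\dots,t_s$. It contains $z$, and the $t_j$ are units at $z$. On $Z_\nu$ we have $x_i=\varepsilon_i\prod_jt_j^{m_{ij}}$, with $\varepsilon_i\in C^*$. Lift $t_j$ to a unit $\tilde t_j$ of $\cO_{U,z}$, and put
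$$e_i=x_i\prod\nolimits_j\tilde t_j^{\,-m_{ij}}.$$
Let $\widetilde C\subset\cO_{U,z}$ be the $\C$-algebra generated by the $\tilde t_j$, the $e_i^{\pm1}$, and lifts of finitely many generators of $C$. Restriction is a surjection $\widetilde C\to C$; let $J$ be its kernel. By the choice of $p$,
\begin{equation}\label{nbhd}
\widetilde C\subset O\qquad\text{and}\qquad J\subset\fm_O.
\end{equation}
As $\widetilde C$ and $J$ are finitely generated, these conditions define an open subset of $\mathfrak R$.

\emph{The rings in this neighbourhood are good.} Let $(\Omega,v)$ be such that $\cO_v\cap F$ satisfies (\ref{nbhd}). We may assume that $\Omega$ is complete. The centre $p'$ of $v$ on $\Spec\widetilde C$ lies in $\Spec C$. Put $\kappa=\kappa(p')$, and renumber the $t_j$ so that $t_1,\dots,t_c$ are those which vanish at $p'$. Choose $n$ with $na=0$. Substituting $x_i=e_i\prod\tilde t_j^{\,m_{ij}}$, we get
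$$a=\sum_{S\subset\{1,\dots,c\}}a_S\cup(\tilde t_S)_n .$$
Here $(\tilde t_S)_n$ is the symbol formed with the $\tilde t_j$, $j\in S$. The class $a_S$ is a sum of symbols in the $e_i$ and the $\tilde t_j$, $j>c$, all of which are units at $p'$.

Restrict this identity to $Z_\nu$. Extend $t_1,\dots,t_c$ to a regular system of parameters of $\cO_{\overline Z,p'}$, and embed the completion of this ring in the corresponding field of iterated Laurent series over $\kappa$. The cohomology of this field with coefficients $\Z/n$ is a free $H^*(\kappa,\Z/n)$-module on the symbols in the parameters. The image of $a$ in it is $\sum_Sa_S(p')\cup(t_S)_n$. On the other hand, this image lies in $H^q(\kappa,\Z/n)$, because $a$ is unramified on $Z$. Thus $a_S(p')=0$ for $S\neq\emptyset$.

The complete ring $\cO_v$ has the same cohomology as its residue field, which contains $\kappa$. So $a_S$ vanishes over $\Omega$ for $S\neq\emptyset$, and $a=a_\emptyset$ has no residue.
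\end{proof}

\subsection{A system of norm equations}\label{system}

Let $\mathcal K=\mathcal K_1\sqcup\dots\sqcup\mathcal K_m$ be a finite set, with each $\mathcal K_j$ nonempty. Suppose that the coordinates of the torus are $x_{k1},\dots,x_{kq}$, for $k\in\mathcal K$. Let $n_1,\dots,n_m\geq2$ be integers, and write $n(k)=n_j$ for $k\in\mathcal K_j$. We assume that the classes
\begin{equation}\label{aj}
a_j=\sum_{k\in\mathcal K_j}(x_{k1},\dots,x_{kq})_{n_j},\qquad j=1,\dots,m,
\end{equation}
are unramified on $Z$.

Choose a finite set $\Sigma\subset I\setminus\{0\}$ which satisfies Proposition~\ref{tube} for all the $a_j$. Enlarging it, we may assume that it generates the field $F$. For $k\in\mathcal K$, $g\in\Sigma$ and $\epsilon\in\{0,1\}$, choose a function
\begin{equation}\label{u}
u=1+\sigma+\lambda\,x_{k1}\,\big(g/x_{k1}^{\epsilon}\big)^{n(k)}\ \in\ 1+I ,
\end{equation}
where $\lambda\in\C^*$ and $\sigma$ is a $\C$-linear combination of the elements of $\Sigma$. We say that $u$ is \emph{attached to $k$}. For each triple $(k,g,\epsilon)$ in turn, we take $\lambda$ and $\sigma$ general. The linear systems in question have no base point on $U$ and define birational maps. By Bertini's theorem \cite[Thm.~6.3]{Jou}, the divisors $D_u=\mathrm{div}(u)\subset U$ are then integral and pairwise distinct. The open set $U^0=U\setminus\bigcup_uD_u$ contains $Z$.

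For $q\geq3$, let $\mathcal A_k$ be the symbol Azumaya algebra of degree $n(k)$ on $U$ attached to $x_{k2},x_{k3}$. Define $V\to U^0$ by the equations
\begin{equation}\label{V}
\Nrd_{\mathcal A_k}(z_u)=u ,
\end{equation}
with one unknown $z_u\in\mathcal A_k$ for each $k$ and each $u$ attached to $k$. For $q=2$, use instead the norm of the \'etale algebra $\cO_U[\theta]/(\theta^{n(k)}-x_{k2})$. The morphism $V\to U^0$ is smooth, with geometrically integral fibres. Over $Z$ it has the section given by $z_u=1$ for all $u$.

\begin{prop}\label{extend}
The variety $V$ is the quotient of a rational variety by a finite abelian group. The classes $a_j$ lie in $H^q_{nr}(\C(V))$.
\end{prop}

\begin{proof}
Extracting an $n(k)$-th root of each $x_{k2}$ defines an abelian \'etale covering of $U$ by a rational variety. Over its function field, each equation (\ref{V}) becomes $\det z=u$ if $q\ge3$, and $z_1\cdots z_{n(k)}=u$ if $q=2$. These equations define rational varieties. This proves the first assertion.

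Let $v$ be a discrete valuation of $\C(V)$, with completion $\Omega$. If $v\geq0$ on $\Sigma$, then $a_j$ has no residue by Proposition~\ref{tube}. Otherwise, let $g\in\Sigma$ be such that $v(g)<0$ is minimal. Fix $k\in\mathcal K_j$, and put $x=x_{k1}$ and $n=n_j$. Take $\epsilon=0$ if $v(x)\leq0$, and $\epsilon=1$ if $v(x)>0$. In both cases, for the corresponding function (\ref{u}),
$$v\big(x\,(g/x^\epsilon)^n\big)\leq n\,v(g)<v(g)\leq v(1+\sigma).$$
By Hensel's lemma, $u/x$ is an $n$-th power in $\Omega$. Equation (\ref{V}) now gives
$$(x_{k1},x_{k2},\dots,x_{kq})_n=(u,x_{k2},\dots,x_{kq})_n=0\quad\text{in }H^q(\Omega).$$
This holds for all $k\in\mathcal K_j$, so $a_j$ vanishes over $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}(i)]
Write the class as $\sum_k(f_{k1},\dots,f_{kq})_n$, with $n\geq2$ and $f_{ki}\in\C(X)^*$. Let $X^0\subset X$ be a dense affine open set on which the $f_{ki}$ are units. These functions, together with a closed embedding $X^0\subset\A^r$, identify $X^0$ with a closed subvariety $Z$ of $U$. Construct $V$ as above, with $m=1$. Apply Lemma~\ref{model} to the local ring of $V$ at the generic point of the section over $Z$. We get $X\subset Y$, with $Y$ birational to $V$. By Proposition~\ref{extend}, $Y$ is unirational and $a_1\in H^q_{nr}(Y)$. The restriction of $a_1$ to $X$ is the given class.
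\end{proof}

\section{Varieties with prescribed group $Z^4$}

\subsection{Varieties of elements of given reduced norm}

The following facts belong to the theory of torsors under simply connected groups (see \cite{GMS}). We include a proof of the case we need.

\begin{lemm}\label{torsor}
Let $k\supset\C$ be a field. Let $E$ be a finite product of varieties $\Nrd_B(z)=c$, where $B$ is a central simple $k$-algebra of degree at least $2$ and $c\in k^*$. The map $H^d(k)\to H^0(E,\cH^d)$ is bijective for $d\leq2$ and surjective for $d=3$.
\end{lemm}

\begin{proof}
Over a finite Galois extension $k'/k$, the variety $E$ becomes isomorphic to $G_{k'}$, where $G$ is a product of complex groups $SL_n$. Now $SL_n\times\Gm$ is isomorphic to an open subset of an affine space. Hence $\Pic(E)$ and $CH^2(E)$ are torsion groups. The Kummer and Bloch--Ogus sequences then show that
$$H^d_{\text{\'et}}(E,\Q/\Z)\to H^0(E,\cH^d)$$
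is bijective for $d\leq2$ and surjective for $d=3$. Indeed, the kernel for $d=2$ is $\Pic(E)\otimes\Q/\Z$, and the cokernel for $d=3$ embeds in $CH^2(E)\otimes\Q/\Z$.

From now on we use \'etale cohomology with coefficients $\Q/\Z$. Put $\overline E=E_{\bar k}$. The space $G(\C)$ is $2$-connected, with torsion-free homology. So $H^1(\overline E)=H^2(\overline E)=0$, and $H^3(\overline E)$ is divisible. The Galois action on this last group is trivial, since $E$ is obtained from $G$ by twisting by translations and inner automorphisms. The Hochschild--Serre spectral sequence gives the result for $d\leq2$, and an exact sequence
$$H^3(k)\to H^3(E)\to H^3(\overline E).$$

Forgetting the last column makes $SL_n$ an affine space bundle over the complement of a closed subset of codimension $2$ in $\A^{n(n-1)}$. Therefore $H^0(G,\cH^3)=H^3(\C)=0$: every class in $H^3(G)$ vanishes at the generic point.

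Let $\xi\in H^3(E)$. Write its image in $H^3(\overline E)=H^3(G)$ as $[k':k]\,\gamma$, and let $\gamma'\in H^3(E_{k'})$ be the pull-back of $\gamma$. The corestriction of $\gamma'$ vanishes at the generic point of $E$, and has the same image as $\xi$ in $H^3(\overline E)$. So the image of $\xi$ in $H^0(E,\cH^3)$ comes from $H^3(k)$.
\end{proof}

\subsection{The unramified classes are monomial}

\begin{prop}\label{bound}
In the situation of \S\ref{system}, suppose that $q=3$. For $d=2$ and $d=3$, every element of $H^d_{nr}(\C(V))$ is the pull-back of a monomial class on $U$.
\end{prop}

\begin{proof}
By Lemma~\ref{torsor}, applied to the generic fibre $E$ of $V\to U^0$, the element comes from a class $\xi\in H^d(F)$. Let $D$ be a prime divisor of $U$, with function field $\kappa$, and identify the completion of $F$ at $D$ with $\kappa((t))$.

If $D=D_u$, with $u$ attached to $k$, let $\kappa_1$ be the function field of the Severi--Brauer variety of $\mathcal A_k\otimes\kappa$. If $D$ is none of the $D_u$, let $\kappa_1=\kappa$. Consider those equations (\ref{V}) whose right-hand side is a unit at $D$. Their reductions define a variety over $\kappa_1$; let $\kappa_2$ be its function field. By Hensel's lemma, these equations have a solution over $\kappa_2[[t]]$. The remaining equation, if there is one, has a solution over $\kappa_2((t))$, because its algebra is split there. Thus $E(\kappa_2((t)))\neq\emptyset$.

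By Lemma~\ref{spec}, the residue $\partial_D\xi\in H^{d-1}(\kappa)$ vanishes over $\kappa_2$. By Lemma~\ref{torsor}, it already vanishes over $\kappa_1$.

For $d=2$ this gives $\partial_D\xi=0$ for all $D$, since $\kappa$ is algebraically closed in $\kappa_1$. For $d=3$ it gives $\partial_D\xi=0$ unless $D=D_u$. In that case, by Amitsur's theorem \cite[Thm.~5.4.1]{GS}, $\partial_D\xi$ is a multiple of $(x_{k2},x_{k3})_{n(k)}$. This symbol is, up to sign, the residue along $D_u$ of $(u,x_{k2},x_{k3})_{n(k)}$. The latter class has no other residue on $U$, and it vanishes in $\C(V)$. Subtracting multiples of these classes from $\xi$, we may assume that $\xi$ has no residue on $U$. In both cases, we conclude by (\ref{monomial}).
\end{proof}

\subsection{Proofs of Theorem~\ref{exact} and Corollary~\ref{coro}}

\begin{proof}[Proof of Theorem~\ref{exact}]
If $\Gamma=0$, take a projective space. Otherwise write $\Gamma=\bigoplus_{j=1}^m\langle\alpha_j\rangle$, with $\alpha_j$ of order $n_j\geq2$, and
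$$\alpha_j=\sum_{k\in\mathcal K_j}(f_{k1},f_{k2},f_{k3})_{n_j},\qquad f_{ki}\in\C(X)^*.$$
We take the sets $\mathcal K_j$ disjoint. Adding a trivial symbol if necessary, we assume that their union $\mathcal K$ has at least two elements. Let $T$ be the torus with coordinates $x_{ki}$. The $f_{ki}$ define a morphism to $T$ from a dense affine open set $X^0\subset X$. It pulls back the class $a_j$ of (\ref{aj}) to $\alpha_j$.

Call a set of three coordinates of $T$ \emph{mixed} if it is not of the form $\{x_{k1},x_{k2},x_{k3}\}$. Consider the following homomorphisms $\Gm^3\to T$, where $s_1,s_2,s_3$ are the coordinates of $\Gm^3$, and the coordinates of $T$ which are not mentioned are set equal to $1$.
\begin{itemize}
\item[(a)] For each mixed set, its three coordinates are $s_1,s_2,s_3$.
\item[(b)] For each $k$, $(x_{k1},x_{k2},x_{k3})=(s_1^{n(k)},s_2,s_3)$.
\item[(c)] For each $j$ and each pair $k\neq l$ in $\mathcal K_j$,
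$$(x_{k1},x_{k2},x_{k3})=(s_1,s_2,s_3),\qquad(x_{l1},x_{l2},x_{l3})=(s_1^{-1},s_2,s_3).$$
\end{itemize}
Each of them pulls back every $a_j$ to zero.

Conversely, a monomial class of degree $3$ which is killed by all of them is an integral combination of the $a_j$. Indeed, in the notation of (\ref{monomial}), (a) shows that it has the form $\sum_k(x_{k1}\wedge x_{k2}\wedge x_{k3})\otimes c_k$, with $c_k\in\Q/\Z$. Then (b) gives $n(k)c_k=0$, and (c) shows that $c_k$ is constant on each $\mathcal K_j$. Moreover, a monomial class of degree $2$ killed by the homomorphisms (a) is zero, since any two coordinates belong to a mixed set.

Let $Z$ be the disjoint union of $X^0$ and of one copy of $\Gm^3$ for each of these homomorphisms. The map $Z\to T$ and a closed embedding $Z\subset\A^r$ make $Z$ a smooth closed subset of $U=T\times\A^r$. The $a_j$ are unramified on $Z$. Let $V$ be the variety constructed from these data in \S\ref{system}. By Proposition~\ref{extend}, $a_j\in H^3_{nr}(\C(V))$.

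Let $\xi\in H^d_{nr}(\C(V))$, with $d=2$ or $3$. By Proposition~\ref{bound}, it is the pull-back of a monomial class $a$. Restrict it to the section of $V$ over one of the components $\Gm^3$ of $Z$. By Lemma~\ref{spec}, the result lies in $H^d_{nr}(\C(s_1,s_2,s_3))=0$. So $a$ is killed by all the homomorphisms above. It follows that $H^2_{nr}(\C(V))=0$, and that $H^3_{nr}(\C(V))$ is generated by the $a_j$.

Apply Lemma~\ref{model} to the local ring of $V$ at the generic point of the section over $X^0$. We get a smooth projective variety $Y\supset X$, birational to $V$. It is unirational, and $\Br(Y)=H^2_{nr}(Y)=0$. Since $n_ja_j=0$, we have homomorphisms
$$\bigoplus_j\Z/n_j\longrightarrow H^3_{nr}(Y)\longrightarrow H^3_{nr}(X),$$
which send the $j$-th generator to $a_j$ and then to $\alpha_j$. The first is surjective, and the composite is injective with image $\Gamma$. So the second is an isomorphism onto $\Gamma$. Finally, $H^3_{nr}(Y)\simeq Z^4(Y)$ by (\ref{ctviso}).
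\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
(i) The sequence (\ref{ctv}) splits, since its first term is divisible. Apply Theorem~\ref{exact} to the image of a splitting, and use the functoriality of $\delta$.

(ii) Let $B$ be a product of three elliptic curves with algebraically independent $j$-invariants. By Gabber's theorem (\cite{Gabber}; see \cite[\S5.5]{CTV}), $H^3_{nr}(B,\Z)/\ell\neq0$ for every prime $\ell$. The group $H^3_{nr}(B,\Z)$ is torsion-free, so (\ref{ctv}) shows that $H^3_{nr}(B)$ contains $\Q/\Z$. The projections then embed $(\Q/\Z)^r$ in $H^3_{nr}(B^r)$, as one sees by restricting to the factors. Every finite abelian group is a subgroup of some $(\Q/\Z)^r$, and Theorem~\ref{exact} applies.
\end{proof}

\section{Other degrees and passage to the limit}

\subsection{Killing relative classes}

We fix $X$, with generic point $\eta$ and function field $K$, and an integer $n\geq2$. In this subsection and the next, $\cH^q$ and $\cC^{>i}$ have coefficients $\Z/n$.

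An \emph{ambient variety} is a smooth projective rationally connected variety $Y$ with a closed embedding $\iota:X\to Y$. Morphisms of ambient varieties are required to be the identity on $X$. For $\cC=\cH^q$ or $\cC=\cC^{>i}$, let $H^p(Y,X;\cC)$ be the hypercohomology of $\mathrm{Cone}(\cC_Y\to\iota_*\cC_X)[-1]$. We represent $\cC^{>i}$ by truncated singular cochains, so that these groups and their long exact sequences are functorial in $Y$.

\begin{prop}\label{efface}
Let $\cC=\cH^q$ with $q\geq2$, or $\cC=\cC^{>i}$ with $i\geq1$. Every class in $H^p(Y,X;\cC)$ is killed by some morphism of ambient varieties $Y'\to Y$.
\end{prop}

\begin{proof}
Suppose first that $\cC=\cH^q$. Let $R=\cO_{Y,\eta}$, with maximal ideal $\fm$, and let $N$ be the kernel of $H^q_{\text{\'et}}(R,\Z/n)\to H^q(K,\Z/n)$.

\emph{Finitely many elements of $N$ vanish in the function field of some $Y'$.} Units and Steinberg relations lift from $K$ to $R$. By \S2.1, $N$ is therefore generated by symbols $(u,b_2,\dots,b_q)_n$, with $u\in1+\fm$ and $b_l\in R^*$. Given finitely many such symbols, consider the product of the $R$-schemes
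$$\mathrm{Norm}_{R[\theta]/(\theta^n-b_2)}(z)=u .$$
It is smooth over $R$, its generic fibre is geometrically rational, and the symbols vanish in its function field. Apply Lemma~\ref{model} to its local ring at the point $z=1$ of the closed fibre, with $P=Y$. We obtain $X\subset Y'\to Y$. The variety $Y'$ is rationally connected by \cite{GHS}.

\emph{Reduction to elements of $N$.} Let $Y_\flat$ be the set $Y$ with the topology whose nonempty open sets are the Zariski open sets containing $\eta$. It is a noetherian space. Let $\rho:Y\to Y_\flat$ be the identity map.

At a point $y$, the stalk of $R^j\rho_*\cH^q_Y$ is the cohomology of $\cH^q$ on the semilocal scheme of $Y$ at $\{y,\eta\}$. The stalk of $R^j\rho_*\iota_*\cH^q_X$ is its cohomology on $\Spec\cO_{X,y}$ if $y\in X$, and on $\Spec K$ otherwise. By the exactness of the Gersten complex, both stalks vanish for $j>0$. For $j=0$ the restriction map between them is onto, because its target is generated by symbols of units, and units lift. Hence
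$$H^p(Y,X;\cH^q)=H^p(Y_\flat,\mathcal N_Y),\qquad\mathcal N_Y=\ker\big(\rho_*\cH^q_Y\to\rho_*\iota_*\cH^q_X\big).$$
The sheaf $\mathcal N_Y$ is a subsheaf of the constant sheaf $N\subset H^q(\C(Y),\Z/n)$.

On a noetherian space, cohomology commutes with filtered direct limits. So the given class comes from a subsheaf $\mathcal N_0\subset\mathcal N_Y$ generated by finitely many local sections. Choose $f:Y'\to Y$ which kills the corresponding elements of $N$. Then $\mathcal N_0\to f_*\mathcal N_{Y'}$ is zero, and the class vanishes on $Y'$.

\emph{The case $\cC=\cC^{>i}$.} The class comes from $H^p(Y,X;\tau_{\leq q}\cC)$ for some $q$. If $q>i$, the first case allows us to kill its image in $H^{p-q}(Y,X;\cH^q)$. On the new ambient variety, the class comes from $\tau_{\leq q-1}\cC$. We conclude by descending induction, since $\tau_{\leq i}\cC=0$.
\end{proof}

\subsection{End of the proofs}

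\begin{proof}[Proof of Theorem~\ref{higher}(ii) and (iii)]
Let $\cC$ be as in Proposition~\ref{efface}, and let $\xi\in H^p(X,\cC)$. Embed $X$ in $\PP^N$, and choose $Y\to\PP^N$ killing the boundary of $\xi$ in $H^{p+1}(\PP^N,X;\cC)$. Then $\xi$ extends to $Y$. For $\cC=\cH^q$, this is the surjectivity in (ii). For $\cC=\cC^{>i}$, it shows by (\ref{bock}) that each element of $Z^{2i}(X)_{\tors}$ comes from some $Z^{2i}(Y)_{\tors}$. There are finitely many such elements, and the product of the corresponding varieties gives (iii).

By taking products, including with $\PP^N$, we can represent any element of the limit in (ii) by a single class $\beta\in H^p(Y,\cH^q)$ on an ambient variety. If $\beta$ vanishes on $X$, it comes from $H^p(Y,X;\cH^q)$. By Proposition~\ref{efface} it vanishes on some $Y'$, hence in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Let $L$ be the limit of the groups $Z^4(Y)\simeq H^3_{nr}(Y,\Q/\Z)$ over the morphisms from $X$ to smooth projective rationally connected varieties. We have maps
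$$L\longrightarrow\widetilde Z^4(X)\longrightarrow H^3_{nr}(X,\Q/\Z).$$
The composite is bijective, by Theorem~\ref{higher}(ii) for $(p,q)=(0,3)$ and passage to the limit over $n$. The first map is onto, by Theorem~\ref{exact} applied to each $Y\in\mathcal S$. So both maps are bijective. The description of $\delta_X$ follows from its functoriality.
\end{proof}

\begin{rema}
Two questions are not settled here.

Colliot-Th\'el\`ene and Voisin conjecture that $\delta_X$ is injective as soon as $H^3(X,\cO_X)=0$; this is part of \cite[Conj.~4.5]{CTV}. By Theorem~\ref{limit}, it amounts to the injectivity of $\widetilde Z^4(X)\to Z^4(X)$ for such $X$.

For $i\geq3$, we have shown that every class in $H^{2i-1}(X,\cC^{>i}(\Q/\Z))$ extends to a rationally connected variety. A full analogue of Theorem~\ref{limit} in degree $2i$ would require an extension to a variety on which this group is finite. Our construction does not give this.
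\end{rema}

\end{document}
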